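\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Quartic Eulerian orientations, three colors and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albenque, Duchi and Schabanel that quartic Eulerian orientations are in explicit bijection with well-charged unary-binary trees. Once heights are read modulo $3$, the only operations needed are Tutte's removal of a root edge and cutting along a cycle of the dual map. The proof also shows that the three kinds of leaves of the tree record the heights modulo $3$.
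\end{abstract}

\maketitle

\section{Introduction}

Tutte counted many families of planar maps by taking them apart recursively~\cite{Tut63}. The resulting formulas were later explained by bijections with trees, notably by Schaeffer~\cite{Sch98}. Such explanations are harder to find when the map carries a model of statistical physics.

One such model is the ice model. Its configurations are the \emph{Eulerian orientations} of $4$-valent (or quartic) maps, in which two edges enter each vertex and two leave it. It was studied in physics by Kostov~\cite{Kos00} and in combinatorics in~\cite{BBDP17,EG18}. Bousquet-M\'elou and Elvey Price determined its generating function, observed that the same series counts a family of unary-binary trees, and asked for a bijection~\cite{BE20,BE25}.

Albenque, Duchi and Schabanel recently found one~\cite{ADS26}. They work with the dual labeled quadrangulations, and more generally with the \emph{patches} and \emph{D-patches} of~\cite{BE20}, which they sort into eight types. In four of these types, a maximal subpatch is located, extracted and contracted, and labels are shifted. The contraction comes in two versions, and a further construction, the subpatch expansion, reverses them. For the details of this reversal they refer to~\cite{BE20}.

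We give a simpler, self-contained proof of their theorem, for all patches and D-patches. We reduce the labels modulo $3$, call one residue red and the other two blue, and join the red corners across each face. Patches and D-patches then become a single kind of object, a disc whose boundary is blue or red. The faces that see both red and blue line up in closed rings, so there is no subpatch to find, contract or expand, and no label to shift. The four hard types become one: if a ring lies behind the root edge, we cut along it. This gives a blue piece and a red piece. Conversely, of a blue disc and a red disc, exactly one can be wrapped around the other, unless the result would have charge $0$. This exception is precisely the condition that defines the trees.

Let us say what is borrowed. The plan of encoding a root-edge decomposition by a tree, with D-patches for the negative charges, is that of~\cite{ADS26}. Our recursion has the same shape as theirs, and our contribution is the proof rather than a different correspondence. Signed boundary lengths also appear in Zonneveld's bijection for a related model~\cite{Zon25}. The equivalence of heights and $3$-colorings goes back to Lenard (see~\cite{Lie67}, and~\cite[Section~2.2]{BE20} for quadrangulations). Joining the corners of one color imitates Tutte's correspondence between quadrangulations and general maps. Cutting along rings is the nested loop approach of Borot, Bouttier and Guitter~\cite{BBG12a,BBG12b}, and removing an edge together with the ring behind it is a step of Budd's peeling process~\cite{Bud18}. What seems to be new is that reduction modulo $3$ turns patches and D-patches into the two sides of one loop model.

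\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{sec:def} contains the definitions and the main statement. Section~\ref{sec:discs} introduces discs and rings, and Section~\ref{sec:rec} constructs the bijection. Section~\ref{sec:discuss} draws two consequences, a functional equation and an interpretation of the leaves.

\section{Definitions}\label{sec:def}

We use the terminology of~\cite{ADS26}.

\subsection{Unary-binary trees and well-charged trees}

In a \emph{unary-binary tree}, each vertex is a \emph{leaf} or an \emph{inner vertex}. An inner vertex is \emph{unary}, with one child, or \emph{binary}, with a left and a right child. The \emph{size} of the tree is one less than its number of leaves. Its \emph{charge} is the number of binary vertices minus the number of unary ones. Write $U(\ft)$ and $B(\ft_1,\ft_2)$ for the trees with a unary and a binary root and the given subtrees. Then
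\begin{equation}\label{eq:charge}
c(\text{leaf})=0,\qquad c(U(\ft))=c(\ft)-1,\qquad c(B(\ft_1,\ft_2))=c(\ft_1)+c(\ft_2)+1 .
\end{equation}
A tree is \emph{well-charged} if no subtree rooted at an inner vertex has charge $0$. The set of well-charged trees of charge $k$ is denoted by $\cT^{(k)}$.

\subsection{Labeled quadrangulations}

A \emph{map} is a connected graph, possibly with loops and multiple edges, embedded in the oriented sphere and considered up to orientation-preserving homeomorphism. A \emph{rooted} map has a distinguished oriented edge. Its tail is the \emph{root vertex}, the face on its right is the \emph{outer face}, and the other faces are \emph{inner}. Faces of degree $2$ and $4$ are \emph{digons} and \emph{quadrangles}. A \emph{quadrangulation} is a map all of whose faces are quadrangles. By Euler's formula, it has $n$ faces if and only if it has $n+2$ vertices.

A \emph{labeled map} is a rooted map with an integer $\ell(v)$ on each vertex $v$, such that adjacent labels differ by $\pm1$ and the root edge goes from label $0$ to label $1$. Labeled quadrangulations are dual to quartic Eulerian orientations: each dual edge is oriented with the larger label on its right.

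\subsection{Result}

\begin{theo}[Albenque, Duchi and Schabanel~\cite{ADS26}]\label{thm:main}
For every $n\geq1$, there is an explicit recursive bijection between the trees of $\cT^{(1)}$ of size $n+1$ and the labeled quadrangulations with $n$ faces.
\end{theo}

As in~\cite{ADS26}, this follows from a statement for all charges, Theorem~\ref{thm:rec} below.

\section{Warm-up: discs and rings}\label{sec:discs}

\subsection{Discs}

From now on, maps may carry \emph{buds}, that is, dangling half-edges. Buds delimit corners as other half-edges do. An oriented edge $e$ is a \emph{side} of the face on its right, and $\bar e$ denotes its reverse. The \emph{contour} of a face is the cyclic word of sides and buds that we read when walking around the face, keeping it on our right.

Vertices receive colors $0,1,2$. Those of color $2$ are \emph{red}, and the others are \emph{blue}. An edge is red if both its ends are red, blue if both are blue, and a \emph{rung} otherwise. A face is \emph{red} if all its vertices are red. It is \emph{blue} if it has no bud and its colors alternate between $0$ and $1$; this includes the face of an isolated blue vertex.

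A \emph{token} is a bud, or a side going from color $0$ to color $1$. So the tokens of a red face are its buds, and a blue face with $p$ tokens has degree $2p$.

A \emph{tile} is a face of one of the following three kinds, where $a\in\{0,1\}$ (see Figure~\ref{fig:tiles}):
\begin{itemize}
\item a \emph{square}, with colors $(0,1,0,1)$ and no bud;
\item a \emph{triangle}, with colors $(2,2,a)$ and no bud;
\item a \emph{kite}, with colors $(2,a,1-a,a)$ and one bud, attached to its red vertex.
\end{itemize}

\begin{defi}
A \emph{disc} is a colored map with a distinguished \emph{outer face}, which is red or blue, and a distinguished token of this face, the \emph{root}, such that all other faces are tiles. The disc is red or blue according to its outer face. If this face has $q$ tokens, the \emph{charge} $c$ of the disc is $q$ in the blue case and $-q$ in the red case. We also allow the \emph{atomic disc} $\bullet$, a single uncolored vertex, which counts as blue. It is the only disc of charge $0$.
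\end{defi}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
 rv/.style={circle,draw=red,fill=red!15,inner sep=1.5pt},
 bv/.style={circle,draw=blue,fill=blue!10,inner sep=1.5pt},
 re/.style={red,very thick}, be/.style={blue,very thick}]
\node[bv] (s1) at (0,0) {0};     \node[bv] (s2) at (1.6,0) {1};
\node[bv] (s3) at (1.6,1.6) {0}; \node[bv] (s4) at (0,1.6) {1};
\draw[be] (s1)--(s2)--(s3)--(s4)--(s1);
\node[rv] (r1) at (4,1.6) {2}; \node[rv] (r2) at (6,1.6) {2};
\node[rv] (r3) at (9,1.6) {2};
\node[bv] (b1) at (5,0) {0}; \node[bv] (b2) at (6,0) {1};
\node[bv] (b3) at (7,0) {0}; \node[bv] (b4) at (8,0) {1};
\node[bv] (b5) at (9,0) {0}; \node[bv] (b6) at (10,0) {1};
\node[bv] (b7) at (11,0) {0};
\draw[re] (r1)--(r2)--(r3);
\draw[be] (b1)--(b2)--(b3)--(b4)--(b5)--(b6)--(b7);
\draw (r2)--(b1) (r2)--(b3) (r3)--(b3) (r3)--(b5);
\draw[dashed] (r1)--(b1) (r3)--(b7);
\draw[re] (r2)--(6,0.75) (r3)--(8.47,0.75) (r3)--(9.53,0.75);
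\end{tikzpicture}
\caption{Left: a square. Right: a ring of color $0$, made of two triangles and three kites. The two dashed rungs are identified.}
\label{fig:tiles}
\end{figure}

\subsection{Rings}

In a disc, each triangle or kite has exactly two sides on rungs, and the other faces have none. The edges dual to the rungs therefore form disjoint simple cycles, possibly of length $1$ or $2$. The cyclic sequence of tiles along such a cycle is a \emph{ring}. The two rungs of a tile have blue ends of the same color, so the same holds for all the rungs of a ring. We call this color $a\in\{0,1\}$ the \emph{color of the ring}.

\begin{lemm}\label{lem:ring}
\textup{(i)} Deleting the rungs of a ring splits a disc into two maps. The ring is replaced by a red face in one of them and by a blue face in the other, and all other faces are unchanged. The kites pair the tokens of the two new faces.

\textup{(ii)} Conversely, take a map with a red face whose contour is not empty, and a map with a blue face, both faces having $p$ tokens. Choose $a\in\{0,1\}$ and, if $p>0$, one token in each face. There is exactly one way to join the two faces by a ring of color $a$ in which the chosen tokens share a kite. If $p=0$, the second map is a single vertex, and it is given the color $a$.
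\end{lemm}

\begin{proof}
(i) Apart from its rungs, the contour of a tile of the ring consists of a red part (a side or a bud) and a blue part (a vertex, or a walk colored $a,1-a,a$). Along the ring, the red parts concatenate into one closed walk and the blue parts into another. These two walks contain all the ends of the deleted rungs, so there are at most two components. The dual cycle is a Jordan curve that separates the walks and crosses only the deleted rungs, so there are exactly two. The walks are the contours of the new faces. Finally, a triangle has no token, and a kite has one in each part.

(ii) The red contour dictates the ring: it needs one triangle for each side and one kite for each bud, glued along their rungs in that cyclic order. If $p=0$, these tiles close up around one vertex of color $a$. Otherwise they form an annulus, whose blue border is a cycle of length $2p$ with alternating colors. This border can be glued to the blue contour in $p$ ways that respect colors and orientation, and each gives a sphere. Exactly one of them puts the chosen tokens in the same kite.
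\end{proof}

\section{The recursive correspondence}\label{sec:rec}

\subsection{Patches}

\begin{defi}[\cite{BE20,ADS26}]
A \emph{patch} is a labeled map whose inner faces are quadrangles and whose outer labels alternate between $0$ and $1$. A \emph{D-patch} is a labeled map whose outer face is a digon, whose inner faces are quadrangles or digons incident to the root vertex, and in which every neighbor of the root vertex has label $1$. The outer face counts among its digons.
\end{defi}

\begin{theo}[Albenque, Duchi and Schabanel~\cite{ADS26}]\label{thm:rec}
For $k\geq1$ and $n\geq0$, there are explicit recursive bijections
\begin{itemize}
\item between the trees of $\cT^{(k)}$ with $n+1$ leaves and the patches of outer degree $2k$ with $n+1$ vertices;
\item between the trees of $\cT^{(-k)}$ with $n+1$ leaves and the D-patches with $k$ digons and $n+2$ vertices.
\end{itemize}
Both match the inner vertices of the tree with the edges of the map.
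\end{theo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Trees of $\cT^{(1)}$ of size $n+1$ correspond to patches of outer degree $2$ with $n+2\geq 3$ vertices. Such a patch has two distinct outer edges. Erasing the one that is not the root gives a labeled quadrangulation with $n$ faces, and doubling the root edge on its right undoes this.
\end{proof}

The next lemma is the only step in the proof of Theorem~\ref{thm:rec} that involves labels.

\begin{lemm}\label{lem:discs}
Let $k\geq1$. Patches of outer degree $2k$ are in bijection with discs of charge $k$, and D-patches with $k$ digons are in bijection with discs of charge $-k$. All vertices are kept, except the root vertex of a D-patch.
\end{lemm}

\begin{proof}
Color each vertex $v$ by $\ell(v)\bmod 3$ in a patch, and by $(\ell(v)+1)\bmod 3$ in a D-patch. This coloring is proper. Conversely, consider a proper $3$-coloring of a rooted map whose inner faces have degree $2$ or $4$. Give each oriented edge the increment $\pm1$ that is congruent to its change of color. The sum of the increments around an inner face is even, divisible by $3$, and at most $4$ in absolute value, so it is $0$. Since the inner faces generate all cycles, the increments come from a unique labeling that vanishes at the root vertex. We may thus replace labelings by proper colorings. For a patch, the conditions on labels now say that the outer face is blue and that the root edge is a token. For a D-patch, they say that the root vertex $\rho$ has color $1$ and only red neighbors.

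Now \emph{draw a bud in every red corner, and whenever a face receives two buds, join them into an edge}. A quadrangle has no red corner, one red corner, or two opposite ones. It becomes a square, a kite, or two triangles, respectively. Conversely, a triangle has one red side and the other tiles have none, so erasing buds and red edges merges the triangles in pairs and restores properly colored quadrangles. This settles the case of patches.

In a D-patch, each digon also receives a bud. The faces around $\rho$ are then $k$ digons and some triangles. Each has a single corner at $\rho$, opposite a bud or a red side. Deleting $\rho$ and its edges merges these faces into a red face with $k$ buds, whose contour keeps the map connected. We take it as the outer face, with the bud of the outer digon as the root. To go back from a red disc, place a vertex $\rho$ of color $1$ in the outer face, join it to every outer corner, and erase buds and red edges as before. Each outer bud leaves a digon at $\rho$, and the root bud designates the outer digon, hence the root edge.
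\end{proof}

\subsection{The three types in the decomposition of discs}

Let $\fm\neq\bullet$ be a disc. If $\fm$ is blue, let $e$ be its root. If $\fm$ is red, let $e$ be the letter that follows the root bud $\beta$ in the outer contour.

Suppose that $e$ is a side. To \emph{cut} $e$ means to delete the edge if it is blue, and to delete only its first half if it is red, so that its second half becomes a bud $\beta'$. Suppose that the face on the left of $e$ is an inner face, blue if $\fm$ is blue and red if $\fm$ is red, with contour $\bar eV$. Then cutting changes the outer contour as follows:
\begin{equation}\label{eq:cut}
eW\ \longmapsto\ VW\quad\text{(blue)},\qquad\qquad \beta eW\ \longmapsto\ \beta V\beta'W\quad\text{(red)}.
\end{equation}
If instead the face on the left of $e$ is the outer face, then $e$ is a bridge. Cutting it gives an ordered pair of maps, with the following outer contours:
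\begin{equation}\label{eq:bridge}
eV\bar eW\ \longmapsto\ (V,\,W)\quad\text{(blue)},\qquad\qquad \beta eV\bar eW\ \longmapsto\ (\beta'V,\,\beta W)\quad\text{(red)}.
\end{equation}
Each resulting map is rooted at the first token of its word. Here and below, a vertex left without any half-edge loses its color and becomes $\bullet$.

The disc $\fm$ has exactly one of the following types, and we decompose it accordingly.

\medskip\noindent
\textbf{Type I: $e$ is a bud, or has a square on its left.} Delete the bud $e$, or cut the side $e$. This gives one disc $\fm'$. If $e=\beta$, then $\fm$ is a vertex with one bud, and $\fm'=\bullet$.

\medskip\noindent
\textbf{Type II: $e$ is a bridge.} Cut $e$. This gives a pair of discs $(\fm_1,\fm_2)$, both blue or both red.

\medskip\noindent
\textbf{Type III: $e$ has a triangle or a kite on its left.} Delete the rungs of the ring through this tile. By Lemma~\ref{lem:ring}(i), we get two pieces. The \emph{outer piece} contains $e$, and its new face lies on the left of $e$, with contour $\bar eV$ say. Cut $e$, as in~\eqref{eq:cut}. The \emph{inner piece} takes its new face as its outer face, and is rooted at the token paired with the first token of $V$. If $V$ has no token, the ring has only triangles, so $e$ is red and the inner piece is $\bullet$. We obtain one blue disc and one red disc. We order them into a pair $(\fm_1,\fm_2)$ by putting the blue one first if the ring has color $1$, and second if it has color $0$.

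\subsection{Reversing the decomposition}

We call the reverse of~\eqref{eq:cut} \emph{closing a face}. It amounts to choosing the word $V$, and $V$ is determined by the number $p$ of tokens of the face to be closed. In a blue disc, $V$ consists of the first $2p-1$ outer sides, and the new root edge goes from its start to its end. In a red disc, $\beta'$ is the $(p+1)$-th outer bud after $\beta$, and we extend it to the corner that follows $\beta$. Therefore a disc with $q$ outer tokens has at most one way to close a face with $p$ tokens, and it has one if and only if
\begin{equation}\label{eq:fit}
1\leq p\leq q\quad\text{(blue disc)},\qquad\qquad 0\leq p\leq q-2\quad\text{(red disc)}.
\end{equation}

\begin{prop}\label{prop:dec}
The decomposition is a bijection
\begin{itemize}
\item from the discs $\fm$ of type I to the discs $\fm'$ with $c(\fm')-1\neq0$;
\item from the discs $\fm$ of type II or III to the pairs of discs with $c(\fm_1)+c(\fm_2)+1\neq0$.
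\end{itemize}
In each case, this nonzero number is $c(\fm)$.
\end{prop}

\begin{proof}
\emph{Type I.} If $\fm$ is blue, then $\fm'$ has one more outer token. We recover $\fm$ by closing a face with $2$ tokens, which by~\eqref{eq:fit} is possible exactly for the blue discs with $c(\fm')\geq2$. If $\fm$ is red, then $\fm'$ has one outer bud fewer. We recover $\fm$ by inserting a bud just after the root or, if $\fm'=\bullet$, by coloring the vertex red and giving it a bud. This accounts for all discs with $c(\fm')\leq0$.

\emph{Type II.} The cut destroys a blue token or creates a bud, so $c(\fm)=c(\fm_1)+c(\fm_2)+1$. By~\eqref{eq:bridge}, every pair of two red or two blue discs arises exactly once. For red discs, extend the root bud of $\fm_1$ to the corner following the root bud of $\fm_2$. For blue discs, draw the root edge from the corner where the root of $\fm_2$ starts to the corner one side before the start of the root of $\fm_1$. An atomic $\fm_1$ gets color $1$, and an atomic $\fm_2$ gets color $0$.

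\emph{Type III.} Let the blue disc have $i\geq0$ outer tokens and the red disc $j\geq1$. The word $V$ has as many tokens as the outer face of the inner piece. Hence~\eqref{eq:cut} gives $i=c(\fm)+j-1$ if $\fm$ is blue, and $j=-c(\fm)+i+1$ if $\fm$ is red. In both cases,
\[
c(\fm)=i-j+1=c(\fm_1)+c(\fm_2)+1 .
\]
Conversely, take any ordered pair made of a blue disc and a red disc. The order prescribes the color of the ring. To build a preimage, we must choose one disc as the outer piece and close in it a face $\bar eV$ with as many tokens as the outer face of the other disc. We must then join these two faces by a ring that pairs the first token of $V$, if there is one, with the root of the other disc. By Lemma~\ref{lem:ring}(ii), this last step can be done in exactly one way. The result is a disc of type III that decomposes into the given pair.

Only the choice of the outer piece remains. By~\eqref{eq:fit}, the blue disc can be chosen if and only if $j\leq i$, and the red disc if and only if $j\geq i+2$. So the pair has exactly one preimage if $i-j+1\neq0$, and none otherwise.
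\end{proof}

\begin{rema}
For an example of type III, let the blue disc be a single edge, so that $i=1$, and let the red disc be a vertex with $j$ buds. If $j=1$, the edge is doubled, and the red vertex hangs inside the new digon from the vertex of color $0$ or $1$. If $j=3$, one bud closes into a loop around another, and the blue edge sits inside this loop. If $j=2$, neither disc fits inside the other.
\end{rema}

\subsection{Proof of Theorem~\ref{thm:rec}}

Let $\psi(\bullet)$ be a leaf, and set
\[
\psi(\fm)=U(\psi(\fm'))\quad\text{for type I},\qquad
\psi(\fm)=B(\psi(\fm_1),\psi(\fm_2))\quad\text{for types II and III}.
\]
The recursion ends, because each step removes half-edges. By~\eqref{eq:charge} and Proposition~\ref{prop:dec}, $\psi$ preserves the charge. Since only $\bullet$ has charge $0$, the tree $\psi(\fm)$ is well-charged.

Conversely, every well-charged tree has exactly one preimage, by induction. This is clear for a leaf. For any other tree, the subtrees of the root have unique preimages, with the same charges. The root has nonzero charge, so by Proposition~\ref{prop:dec} these preimages come from exactly one disc. Thus $\psi$ is a bijection from discs of charge $k$ to $\cT^{(k)}$, for every $k\in\mathbb Z$. We compose it with Lemma~\ref{lem:discs}.

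Vertices are never created, merged or deleted by the decomposition, so each vertex of the disc ends up as one leaf. This gives the stated numbers of vertices.

For the edges, call \emph{red half-edges} the buds and the halves of red edges. Apart from rungs, a step on a blue disc deletes exactly one blue edge, and a step on a red disc deletes exactly one red half-edge. So the inner vertices of the tree correspond to the blue edges and the red half-edges of the disc. The former are the edges of the patch or D-patch that have no red end. The latter were drawn one in each red corner, so turning counterclockwise matches them with the edges that have a red end. \qed

\section{Discussions}\label{sec:discuss}

\subsection{Equation for patches}

Let $M(t,x)$ count the atomic map, the patches and the D-patches, where $t$ marks edges and $x$ marks the charge of the associated disc. Theorem~\ref{thm:rec} and~\eqref{eq:charge} give
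\[
M=1+t\,[x^{\neq0}]\left(x^{-1}M+xM^2\right),
\]
where $[x^{\neq0}]$ discards the terms that are constant in $x$. This is the equation of~\cite[Section~5.1]{ADS26}. Up to conventions, our type I gathers their types I.1 and I.2, our type II gathers II.1 and II.2, and our type III replaces the four variants of II.3 and II.4.

\subsection{Leaves, colors and extrema}

A leaf is called \emph{left}, \emph{right} or \emph{unary} according to whether it is a left child, a right child or an only child.

\begin{prop}\label{prop:leaves}
For patches, and hence for labeled quadrangulations, our bijection sends the vertices with label congruent to $0$, $1$ and $2$ modulo $3$ to the right, left and unary leaves, respectively.
\end{prop}

\begin{proof}
A vertex keeps its color until it becomes an atomic piece. In type I, such a vertex is red. In types II and III it is blue, and it comes first in the pair exactly when its color is $1$.
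\end{proof}

In particular, the trees without unary leaves correspond to the patches labeled by $0$ and $1$ only. For these, $\psi$ is just Tutte's decomposition, and we recover the fully positive case of~\cite[Section~3]{ADS26}.

Bousquet-M\'elou and Elvey Price proved by generating functions that the number of right leaves, on trees of $\cT^{(1)}$ of size $n+1$, has the same distribution as the number of local minima on labeled quadrangulations with $n$ faces~\cite{BE25} (see also~\cite[Section~5.3]{ADS26}). By Proposition~\ref{prop:leaves}, the number of local minima is therefore equidistributed with the number of labels divisible by $3$. Our bijection does not explain this, and we leave open the problem of matching leaves with local extrema. That problem can now be stated in terms of quadrangulations alone.

\begin{thebibliography}{BBDP17}

\bibitem[ADS26]{ADS26} M.~Albenque, E.~Duchi and J.~Schabanel, \emph{A tree bijection for Eulerian orientations on quartic maps}, arXiv:2607.22208 (2026).

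\bibitem[BBDP17]{BBDP17} N.~Bonichon, M.~Bousquet-M\'elou, P.~Dorbec and C.~Pennarun, \emph{On the number of planar Eulerian orientations}, European J. Combin. \textbf{65} (2017), 59--91.

\bibitem[BBG12a]{BBG12a} G.~Borot, J.~Bouttier and E.~Guitter, \emph{A recursive approach to the $O(n)$ model on random maps via nested loops}, J. Phys. A \textbf{45} (2012), 045002.

\bibitem[BBG12b]{BBG12b} G.~Borot, J.~Bouttier and E.~Guitter, \emph{Loop models on random maps via nested loops: case of domain symmetry breaking and application to the Potts model}, arXiv:1207.4878 (2012).

\bibitem[BE20]{BE20} M.~Bousquet-M\'elou and A.~Elvey Price, \emph{The generating function of planar Eulerian orientations}, J. Combin. Theory Ser. A \textbf{172} (2020), 105183.

\bibitem[BE25]{BE25} M.~Bousquet-M\'elou and A.~Elvey Price, \emph{Refined enumeration of planar Eulerian orientations}, arXiv:2503.15046 (2025).

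\bibitem[Bud18]{Bud18} T.~Budd, \emph{The peeling process on random planar maps coupled to an $O(n)$ loop model} (with an appendix by L.~Chen), arXiv:1809.02012 (2018).

\bibitem[EG18]{EG18} A.~Elvey Price and A.~J.~Guttmann, \emph{Counting planar Eulerian orientations}, European J. Combin. \textbf{71} (2018), 73--98.

\bibitem[Kos00]{Kos00} I.~K.~Kostov, \emph{Exact solution of the six-vertex model on a random lattice}, Nuclear Phys. B \textbf{575} (2000), 513--534.

\bibitem[Lie67]{Lie67} E.~H.~Lieb, \emph{Residual entropy of square ice}, Phys. Rev. \textbf{162} (1967), 162--172.

\bibitem[Sch98]{Sch98} G.~Schaeffer, \emph{Conjugaison d'arbres et cartes combinatoires al\'eatoires}, PhD thesis, Universit\'e Bordeaux~I, 1998.

\bibitem[Tut63]{Tut63} W.~T.~Tutte, \emph{A census of planar maps}, Canad. J. Math. \textbf{15} (1963), 249--271.

\bibitem[Zon25]{Zon25} B.~Zonneveld, \emph{A tree bijection for rigid quadrangulations}, arXiv:2509.24787 (2025).

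\end{thebibliography}

\end{document}
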